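\documentclass[12pt,british]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\St}{\mathbb S}
\newcommand{\dt}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{Id}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The fixed point property for $n$-valued maps of closed manifolds~--~a realisation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Given a space $X$, let $\E(X)$ be the set of integers $n\geq 1$ for which $X$ admits a fixed point free $n$-valued map. Gon\c{c}alves and Guaschi raised the question of whether $\E(X)$ can be non-empty when $X$ has the fixed point property. We show that it can, and we determine all of the possibilities: a set of positive integers is equal to $\E(X)$ for some compact connected polyhedron $X$ if and only if it is recursively enumerable, and $X$ may then be taken to be a closed orientable smooth manifold. In particular, the fixed point properties for different values of $n$ are independent, and there is a closed manifold for which no algorithm decides which of them hold.
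\end{abstract}

\section{Introduction}

Let $\N=\{1,2,\ldots\}$. An \emph{$n$-valued map} $\phi\colon X\multimap X$ of a metric space $X$ assigns to each point, continuously, a subset of $X$ with exactly $n$ elements. Equivalently, it is a map from $X$ to its unordered configuration space $D_n(X)$. A \emph{fixed point} of $\phi$ is a point $x$ such that $x\in\phi(x)$. Schirmer developed the Nielsen theory of these maps~\cite{Sch1,Sch2}, and their Lefschetz theory is due to Brown~\cite{Br1} and Crabb~\cite{Cr}. For more recent work, see~\cite{BDDS,GG2,GMV}.

Following Gon\c{c}alves and Guaschi~\cite{GG1}, we say that $X$ has the \emph{fixed point property for $n$-valued maps} if none of its $n$-valued maps is fixed point free. This gives an infinite sequence of properties, the first of which is the classical one. The purpose of this paper is to determine how they are related.

\begin{defn}
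The \emph{exceptional set} $\E(X)$ of $X$ is the set of those $n\in\N$ for which $X$ admits a fixed point free $n$-valued map.
\end{defn}

Rotations show that $\E(\St^1)=\N$. By~\cite{GG1}, $\E(\St^{2k})=\{1\}$, and $\E(X)$ is empty if $X$ is $\R P^{2k}$ or a simply-connected polyhedron with the fixed point property. The authors of that paper left open whether there is a space for which $\E(X)$ is non-empty and does not contain~$1$. As far as we are aware, no example has been given since. We begin with a simple one.

\begin{prop}\label{prop:flag}
There is a closed $6$-manifold that has the fixed point property and admits a fixed point free $2$-valued map.
\end{prop}

One might still expect some relations to hold. For instance, one could try to double the values of a fixed point free map, or to form the union of two such maps. Our main result is that the only constraint on $\E(X)$ comes from computability. Recall that a subset of $\N$ is \emph{recursively enumerable} if some algorithm lists its elements.

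\begin{thm}\label{th:main}
For a subset $S$ of $\N$, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $S=\E(X)$ for some compact connected polyhedron $X$.
\item $S=\E(X)$ for some closed, connected, orientable smooth manifold $X$.
\item $S$ is recursively enumerable.
\end{enumerate}
\end{thm}

Taking $S$ to be $\N\setminus\{1\}$, $\{n\}$, $\N\setminus\{n\}$, or a recursively enumerable subset of $\N\setminus\{1\}$ that is not recursive, we obtain the following.

\begin{cor}\mbox{}
\begin{enumerate}[(a)]
\item There is a closed manifold with the fixed point property that admits a fixed point free $n$-valued map for every $n\geq 2$.
\item For each $n\in\N$, there is a closed manifold that has the fixed point property for $k$-valued maps precisely when $k\neq n$, and another that has it precisely when $k=n$.
\item There is a closed manifold $X$ with the fixed point property for which no algorithm decides, given $n$, whether $X$ has the fixed point property for $n$-valued maps.
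\end{enumerate}
\end{cor}

Let us describe the proof. The graph of a fixed point free $n$-valued map of a closed manifold $X$ is embedded in $X\times X$ and misses the diagonal. Its homology class therefore satisfies one quadratic and one linear equation. We construct $X$ as a connected sum for which these two equations force $n$ to belong to $S$. The small values of $n$ are controlled by quotients of manifolds that have very few self-maps. The large values are controlled by a summand with infinite dihedral fundamental group, in which a Diophantine equation is tied to the number of sheets of a covering. We then show that the solutions are realised by $n$-valued maps, which requires the cancellation of the Nielsen classes of both fixed points and double points. The dimension of $X$ depends on $S$, and we have not tried to keep it small.

Several ingredients come from earlier work. The description of $n$-valued maps by finite coverings is used in~\cite{Cr,GG1}, and the map of Proposition~\ref{prop:flag} is a variant of a construction of Brown~\cite{Br2}. Our obstruction argument follows those of~\cite{FH,HQ}, and our surgery argument is an equivariant form of that of Barge and Sullivan~\cite{Ba,Su}. The idea of eliminating self-maps by means of inhomogeneous relations goes back to Arkowitz and Lupton~\cite{AL}, and was developed in~\cite{CMV,CV,CL}. We need a different construction, since we must prescribe a free action and the Euler characteristic, and must control maps defined on punctured manifolds. Diophantine equations were encoded in finite complexes, for other purposes, in~\cite{An,CKMVW}.

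The rest of the paper consists of four sections. In Section~\ref{sec:corr}, we prove Proposition~\ref{prop:flag}, show that exceptional sets are recursively enumerable, and give a criterion for the existence of a fixed point free $n$-valued map. The two kinds of summand are constructed in Sections~\ref{sec:rigid} and~\ref{sec:dioph}, and Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}.

\section{Generalities on $n$-valued maps and correspondences}\label{sec:corr}

In Section~\ref{sec:graphs}, we replace $n$-valued maps by more flexible objects whose values are allowed to collide. In Section~\ref{sec:deform}, we determine when the collisions and the fixed points can be removed.

Homology and cohomology have rational coefficients unless stated otherwise, and manifolds are smooth. To \emph{puncture} a closed $d$-manifold is to remove the interiors of finitely many disjoint balls. This does not change $H^i$ for $i\leq d-2$. We refer to~\cite{FHT} for rational homotopy theory.

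\begin{rem}\label{rem:extend}
Let $C$ be a compact, connected, oriented manifold of dimension at least three whose boundary is a union of spheres. Maps from these spheres to a simply-connected space extend over $C$ if their homotopy classes add up to zero. To see this, join the spheres by a tree and extend over a regular neighbourhood of the union. The extension may be taken to be constant outside this neighbourhood.
\end{rem}

\subsection{Correspondences and exceptional sets}\label{sec:graphs}

\begin{proof}[Proof of Proposition~\ref{prop:flag}]
Let $X$ be the manifold of unordered pairs $\{L_1,L_2\}$ of orthogonal lines in $\C^3$. It is the quotient of the flag manifold $U(3)/U(1)^3$ by a transposition in the Weyl group. Taking invariants gives $H^*(X)=\Q[x]/(x^3)$, where $x$ has degree $2$. So the Lefschetz number of a self-map is of the form $1+t+t^2$ with $t\in\Q$, and is non-zero. On the other hand, let $L_3$ be the line orthogonal to $L_1$ and $L_2$. The $2$-valued map that sends $\{L_1,L_2\}$ to the two points $\{L_1,L_3\}$ and $\{L_2,L_3\}$ is fixed point free.
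\end{proof}

\begin{defn}
An \emph{$n$-correspondence} of a compact connected polyhedron $X$ is a pair $(p,f)$, where $p\colon Y\to X$ is an $n$-fold covering, not necessarily connected, and $f\colon Y\to X$ is a map. A \emph{fixed point} is a point $y\in Y$ such that $f(y)=p(y)$. A \emph{double point} is an unordered pair of distinct points $y,y'$ such that $p(y)=p(y')$ and $f(y)=f(y')$. The \emph{operator} of $(p,f)$ is the endomorphism $T=p_!f^*$ of $H^*(X)$, where $p_!$ is the transfer. We set $L(T)=\sum_i(-1)^i\operatorname{tr}(T|H^i)$.
\end{defn}

If $(p,f)$ has no double points then $x\mapsto f(p^{-1}(x))$ is an $n$-valued map. Conversely, an $n$-valued map is locally split, so the two projections of its graph form an $n$-correspondence. Thus $n\in\E(X)$ if and only if $X$ has an $n$-correspondence with neither fixed points nor double points.

\begin{prop}\label{prop:re}
If $X$ is a compact connected polyhedron then $\E(X)$ is recursively enumerable.
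\end{prop}

\begin{proof}
By compactness, the absence of fixed points and double points persists under small perturbations of $f$. So we may suppose that $p$ is a simplicial covering of a given triangulation of $X$, and that $f$ is simplicial with respect to iterated barycentric subdivisions. Such pairs may be listed. For each of them, the existence of a fixed point or a double point amounts to the solvability of one of finitely many systems of linear inequalities with rational coefficients, which is decidable.
\end{proof}

\subsection{Deforming a correspondence to a fixed point free $n$-valued map}\label{sec:deform}

Let $X$ be a closed, connected, oriented manifold of even dimension $d\geq 4$, and let $(p,f)$ be an $n$-correspondence of $X$. Orient $Y$ using $p$, and let $D$ be the degree of $f$. Then $T$ is multiplication by $n$ on $H^0(X)$ and by $D$ on $H^d(X)$. Let $T^\dagger$ be the adjoint of $T$ for the Poincar\'e pairing, and set:
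\[
\langle T,T'\rangle=L(T^\dagger T')\quad\text{and}\quad Q(T)=\langle T,T\rangle-D\chi(X).
\]
After a small perturbation of $f$, the immersion $(p,f)\colon Y\to X\times X$ is transverse to itself and to the diagonal. Each fixed point then has an \emph{index} $\pm1$, its intersection sign. Since $d$ is even, so does each double point.

\begin{lem}\label{lem:sums}
The indices of the fixed points add up to $L(T)$, and those of the double points add up to $Q(T)/2$. In particular, $L(T)=Q(T)=0$ for a fixed point free $n$-valued map.
\end{lem}

\begin{proof}
By the Lefschetz coincidence formula, the cycles in $X\times X$ defined by two correspondences with operators $T$ and $T'$ have intersection number $\langle T,T'\rangle$. The diagonal has operator $\id$, which gives the first assertion. The self-intersection number of an immersion is its normal Euler number plus twice its algebraic number of double points. Since $p$ is a local diffeomorphism, the normal bundle of $(p,f)$ is $f^*TX$, whose Euler number is $D\chi(X)$.
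\end{proof}

A \emph{fixed point class} is a path component of the space of pairs $(y,\omega)$, where $y\in Y$ and $\omega$ is a path from $p(y)$ to $f(y)$. A \emph{double point class} is a path component of the space of triples $(y,y',\omega)$, where $y\neq y'$ lie in the same fibre of $p$, $\omega$ is a path from $f(y)$ to $f(y')$, and $(y,y',\omega)$ is identified with $(y',y,\omega^{-1})$. Using constant paths, every fixed point and every double point lies in a class. The \emph{index} of a class is the sum of the indices of its points. As usual, a homotopy of $f$ induces an index-preserving bijection of the classes.

\begin{lem}\label{lem:wecken}
If every fixed point class and every double point class of $(p,f)$ has index zero, then $n\in\E(X)$.
\end{lem}

\begin{proof}
The map $f$ is a section of the bundle over $X$ whose fibre at $x$ is $X^{p^{-1}(x)}\cong X^n$. We must deform it into the sub-bundle whose fibre is the ordered configuration space $F_n(X\setminus\{x\})$. The complement of this space in $X^n$ is the union of the submanifolds $\{x_i=x\}$ and $\{x_i=x_j\}$. They have codimension $d$, are pairwise transverse, and are canonically co-oriented because $d$ is even. So the pair $(X^n,F_n(X\setminus\{x\}))$ is $(d-1)$-connected. By the Hurewicz theorem and duality in the universal covering of $X^n$, its $d$th homotopy group is free Abelian on the connected lifts of these submanifolds. These lifts correspond to the homotopy classes of paths from $x$ to $f(y)$, and between $f(y)$ and $f(y')$, where $y,y'\in p^{-1}(x)$.

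There is thus a single obstruction. It lies in $H^d(X;\pi_d)\cong H_0(X;\pi_d)$, which is the free Abelian group on the fixed point classes and the double point classes. Choose a triangulation whose $(d-1)$-skeleton has no fixed point or double point above it. The obstruction cocycle assigns to a $d$-simplex the signed sum of the points above that simplex. Hence the coefficients of the obstruction are the indices of the classes.
\end{proof}

\section{Manifolds with a free group action and few self-maps}\label{sec:rigid}

From now on, $m=2h+1$ is a large odd integer and $d=2m$. After two preliminary lemmas, we construct $d$-manifolds with a free action of a finite group whose self-maps act on cohomology either trivially or as elements of the group.

\subsection{Realising cohomology rings and comparing them}

\begin{lem}\label{lem:surgery}
Let a finite group $G$ act on a simply-connected CW-complex $P$ of finite type, and let $\mu\in H_d(P)$ be invariant. Suppose that:
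\begin{enumerate}[(i)]
\item for each non-zero $u\in H^i(P)$ with $i\leq m$, there is a class $u'$ such that $\mu(uu')\neq 0$.
\item $H^m(P)$ has an invariant Lagrangian $U$ for which $\sum_{i<m}(-1)^i[H^i(P)]-[U]=c\,[\Q G]$ in the representation ring of $G$, where $c\in\Z$.
\end{enumerate}
Then there are a closed, simply-connected, oriented $d$-manifold $M$ with a free, orientation-preserving action of $G$, and an equivariant $(m-1)$-connected map $\kappa\colon M\to P$, such that $\kappa_*[M]$ is a non-zero multiple of $\mu$. The homomorphism $\kappa^*$ is surjective, it is bijective in degrees at most $m$, and $\chi(M)=2c|G|$.
\end{lem}

\begin{proof}
Let $P_G=EG\times_GP$. Rationally, framed bordism is homology. So a non-zero multiple of the image of $\mu$ is represented by a stably framed manifold $\overline M\to P_G$, and after taking a further multiple, we may suppose that $\overline M$ bounds over $BG$. By surgery below the middle dimension~\cite[Chapter~1]{Wa}, we make $\overline M\to P_G$ $m$-connected. Let $M$ be the universal covering of $\overline M$, and let $\kappa\colon M\to P$ be the resulting map.

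Let $\mathcal K$ be the kernel of $\kappa_*$ on $H_m(M)$. By~(i), $H_m(M)$ is the orthogonal sum of $\mathcal K$ and a copy of $H^m(P)$. Since $M$ bounds equivariantly, $H_m(M)$ has an invariant Lagrangian. Its symplectic reduction to $U^\perp/U=\mathcal K$ is an invariant Lagrangian $\mathcal L$ of $\mathcal K$. As the action is free and rational representations are self-dual, the Lefschetz formula gives:
\[
\chi(\overline M)[\Q G]=2\sum_{i<m}(-1)^i[H^i(P)]-2[U]-2[\mathcal L]=2c[\Q G]-2[\mathcal L].
\]
Now $\chi(\overline M)$ is even because $d\equiv2\bmod 4$. Hence $\mathcal L$ is a free $\Q G$-module.

By the relative Hurewicz theorem, $\mathcal L$ has a basis that comes from $\pi_{m+1}(P_G,\overline M)$, and so is represented by framed immersed spheres in $\overline M$. Their equivariant intersection numbers vanish. Their self-intersection numbers thus have order at most $2$, and vanish once we double the basis elements. By~\cite[Chapter~5]{Wa}, the spheres may then be disjointly embedded, and we perform surgery on them. The new map $\kappa$ is $(m-1)$-connected. Since the lifted spheres are linearly independent in $H_m(M)$, rational homology below degree $m$ is unchanged, and $H_m(M)$ is replaced by $\mathcal L^\perp/\mathcal L$. So $\kappa^*$, which is injective in degrees at most $m$ by~(i), is bijective in these degrees. Its surjectivity in the other degrees follows from~(i) and Poincar\'e duality, and the value of $\chi(M)$ follows from~(ii).
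\end{proof}

\begin{defn}
Let $M$ be a closed, connected, oriented $d$-manifold, and let $V=H^2(M)$. We say that $M$ is \emph{admissible} if $\dim V\geq2$, the product $\Sym^iV\to H^{2i}(M)$ is bijective for $i=2$ and surjective for $i\geq m-2$, and $v^{m-1}\neq0$ for all non-zero $v\in V$.
\end{defn}

\begin{lem}\label{lem:linear}
Let $M$ and $M'$ be admissible. Let $\varphi\colon H^2(M)\to H^2(M')$ be a linear map that sends every polynomial relation of degree less than $m$ to a relation. Then $\varphi$ is either zero or injective. If it is bijective, there is a $c\in\Q^\times$ such that $\int_{M'}\varphi(s)=c\int_Ms$ for all $s\in\Sym^mH^2(M)$.
\end{lem}

\begin{proof}
Let $V=H^2(M)$. By Poincar\'e duality, there is a linear map $\psi\colon H^2(M')\to V$ such that $\int_{M'}w\,\varphi(s)=\int_M\psi(w)s$ for all $w\in H^2(M')$ and $s\in\Sym^{m-1}V$. Suppose that $\varphi(v)=0$, where $v\neq0$. Then $\psi(w)v=0$ in $H^4(M)=\Sym^2V$ for all $w$, so $\psi=0$. Hence $\varphi(u)^{m-1}=0$ for all $u\in V$, and $\varphi=0$. In general, $\psi\varphi(v)\cdot v'=v\cdot\psi\varphi(v')$ in $\Sym^2V$ for all $v,v'\in V$. So $\psi\varphi$ is a scalar $c$, which gives the formula. If $\varphi$ is bijective, its left-hand side is not identically zero, so $c\neq0$.
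\end{proof}

\subsection{The manifolds $M_j$}

\begin{prop}\label{prop:rigid}
Let $\mathcal G$ be a finite set of pairs $(G,c)$, where $G$ is a finite group and $c\in\Z$. There is an integer $\nu$ such that the following holds for all sufficiently large odd $m$. Given any finite sequence $(G_j,c_j)$ of elements of $\mathcal G$, repetitions being allowed, there are simply-connected admissible $d$-manifolds $M_j$, with free, orientation-preserving actions of $G_j$, such that:
\begin{enumerate}[(a)]
\item $\chi(M_j)=2c_j|G_j|$.
\item $H^2(M_j)$ is a free $\Q G_j$-module of dimension $\nu$ over $\Q$. It generates the even-dimensional cohomology, and it contains three non-zero classes whose product is zero.
\item if $f$ is a map from a punctured copy of $M_i$ to $M_j$, then in degrees $1,\ldots,d-2$, either $f^*=0$, or $i=j$ and $f^*=g^*$ for some $g\in G_j$.
\end{enumerate}
\end{prop}

\begin{proof}
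\emph{Step 1: the space $P$.} Let $P_0\subset(\C P^\infty)^4$ consist of the points with at most two coordinates different from the basepoint. Its cohomology is the quotient of $\Q[x_1,\ldots,x_4]$ by the square-free cubic monomials. The homotopy fibre of the inclusion is a wedge of four $5$-spheres and three $6$-spheres~\cite{GT,Po}. So above degree $2$, the rational homotopy of $P_0$ is a free Lie algebra on these seven classes. An iterated Whitehead product of $a$ classes of $\pi_5$ and $b$ classes of $\pi_6$ lies in $\pi_{4a+5b+1}$, and we say that it has \emph{weight} $3a+4b$. Choose $a,b\geq m/20$ such that $4a+5b=m-2$. The products of types $(a+5,b-4)$ and $(a,b)$ span two independent subspaces of $\pi_{m-1}(P_0)\otimes\Q$. They have consecutive weights $w$ and $w+1$, and their dimensions grow exponentially with $m$.

Let $\Omega$ be a non-empty finite set on which each group in $\mathcal G$ acts freely, and let $\A=H^*(P_0^\Omega\times P_0^\Omega)$. Write $\A_i$ for its part of degree $2i$. The space $V=\A_1$ has a basis of $\nu=8|\Omega|$ \emph{variables}, which each group permutes freely.

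Fix $j$, and write $(G,c)=(G_j,c_j)$. Let $I$ be the $G$-set obtained from the monomial basis of $\A_0\oplus\cdots\oplus\A_h$ by removing $c$ free orbits, or by adding $-c$ of them if $c<0$. If $m$ is large, this is possible and $I$ is non-empty. The cardinality of $I$ grows polynomially with $m$. So for each orbit $G/G'$ of $I$, we may choose classes $\beta,\beta'\in\pi_{m-1}(P_0)$ of weights $w$ and $w+1$, in such a way that all of the chosen classes are linearly independent. Embed $P_0$ diagonally in the factors of $P_0^\Omega$ indexed by one $G'$-orbit in $\Omega$. The image is fixed by $G'$, so we may attach $G/G'\times\dt^m$ equivariantly to $P_0^\Omega$ along $\beta+\beta'$. Let $P_1$ be the $G$-complex obtained by doing this for every orbit, and let $P=P_1\times P_1$.

Below degree $d$, the even cohomology of $P$ is $\A$, and the odd cohomology is $H^m(P)=\Q[I]\oplus\Q[I]$. Let $e_\alpha\in H_m(P_1)$, $\alpha\in I$, be the classes of the new cells. We set $\mu=F_j+\sum_{\alpha\in I}e_\alpha\times e_\alpha$, where $F_j$ is an invariant linear form on $\A_m$ that we now choose.

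\emph{Step 2: the form $F_j$.} Fix distinct primes $\ell_i$, one for each term of the sequence. Number the $G$-orbits of variables $1,2,\ldots$, and let $o(x)$ be the number of the orbit of $x$. We require that:
\begin{enumerate}[(1)]
\item the map $\A_i\to\A_{m-i}^*$ defined by $F_j$ is injective for $i\leq h$.
\item the projective hypersurface $F_j(v^m)=0$ is non-singular.
\item $F_j(x^{m-1}x')$ takes distinct values on distinct orbits of ordered pairs $(x,x')$ of variables.
\item $F_j(x^m)$ has $\ell_j$-adic valuation $o(x)$, and $\ell_i$-adic valuation $0$ if $i\neq j$.
\end{enumerate}
Each of the first three conditions defines a non-empty Zariski open set of invariant forms. This is clear for~(3), and for~(2) we may use the Fermat form. For~(1), note that $\A$ is the coordinate ring of a union of coordinate subspaces. Take the sum of the evaluations at a large, finite, invariant set of non-zero points of this union with non-negative rational coordinates. This form is positive on $s^2(\sum_xx)^{m-2i}$ for every non-zero $s\in\A_i$. Finally, the rational invariant forms that satisfy~(4) are Zariski dense, since~(4) only restricts certain coordinates to infinite sets. So $F_j$ exists.

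By~(1) and the definition of $I$, Lemma~\ref{lem:surgery} applies with $U=\Q[I]$, and provides $M_j$. It satisfies~(a) and~(b), and it is admissible by~(2).

\emph{Step 3: the action on $H^2$.} Let $f$ be as in~(c), let $\varphi$ be the induced endomorphism of $V$, and suppose that $\varphi\neq0$. By Lemma~\ref{lem:linear}, $\varphi$ is bijective, and $F_i\circ\varphi=\theta F_j$ for some $\theta\in\Q^\times$. As $\varphi$ preserves the cubic relations, it is an automorphism of $\A$. Its transpose permutes the above coordinate subspaces, and hence their minimal non-zero intersections, which are the coordinate axes. So $\varphi(x)=t_x\,\sigma(x)$, where $t_x\in\Q^\times$ and $\sigma$ permutes the variables, and:
\[
t_x^m\,F_i(\sigma(x)^m)=\theta F_j(x^m).
\]
We may suppose that $m>2\nu$. Consider $\ell_j$-adic valuations. If $i\neq j$, we find that $o(x)$ is constant modulo $m$, which is false. So $i=j$, and $o(\sigma(x))-o(x)$ is constant modulo $m$. It is therefore constant, and it vanishes because its sum over $x$ is zero. Hence $t_x^m=\theta$, and since $m$ is odd, all of the $t_x$ are equal. By~(3), $\sigma$ preserves each orbit of pairs of variables. As $G_j$ acts freely on the variables, $\sigma$ is induced by an element of $G_j$. After composing $f$ with the inverse of this element, we may suppose in all cases that $\varphi$ is a scalar $t$, where $t=0$ if $i\neq j$.

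\emph{Step 4: the action on $H^m$.} Let $Z$ be the $(m-1)$-skeleton of $P_0^\Omega\times P_0^\Omega$. It is also the $m$-skeleton, so $\pi_{m-1}(Z)=\pi_{m-1}(P_0^\Omega\times P_0^\Omega)$. The inclusion of $Z$ lifts to the punctured manifold $M_i$. By cellular approximation, the composition of this lift with $\kappa\circ f$ deforms to a map $f'\colon Z\to Z$, which acts on $V$ by $t$.

In degrees at most $6$, the minimal model of $Z$ has generating spaces $V$, $V_5$ and $V_6$. The differential embeds $V_5$ in $\Sym^3V$, and $V_6$ in $V\otimes V_5$. So $f'$ acts rationally by $t^3$ on $\pi_5$ and by $t^4$ on $\pi_6$. It thus multiplies every Whitehead product of weight $k$ by $t^k$.

The boundary homomorphism $H_m(M_j)\cong H_m(P)\cong\pi_m(P,Z)\otimes\Q\to\pi_{m-1}(Z)\otimes\Q$ identifies $H_m(M_j)$ with the span of the attaching classes, and similarly for $M_i$. By naturality, $f_*$ corresponds to $f'_*$. If $t=0$, it follows that $f^*$ vanishes on $H^m$, and so in all positive degrees. If $t\neq0$ then $i=j$, and $t^w\beta+t^{w+1}\beta'$ belongs to the span of the attaching classes. By linear independence, $t=1$, and $f^*$ is the identity on $H^2$ and on $H^m$. This proves~(c).
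\end{proof}

\section{Recursively enumerable sets and Lefschetz numbers}\label{sec:dioph}

In this section, we fix an even integer $\lambda\geq 2$ and a recursively enumerable set $S'\subset\N$ that contains $\lambda$. In Section~\ref{sec:K}, we construct a finite complex that has a $k$-correspondence of Lefschetz number $\lambda$ precisely when $k\in S'$. In Section~\ref{sec:B}, we pass from this complex to a closed manifold.

Let $j\geq2$ and $q\geq 2j+4$ be even. Let $\Sigma_j^q$ be the unit sphere bundle over $\R P^j$ of the sum of the canonical line bundle and a trivial bundle of rank $q-j$. This bundle has a section. The manifold $\Sigma_j^q$ is an orientable rational homology $q$-sphere, its fundamental group is $\Z_2$, and its universal covering is $\St^j\times\St^{q-j}$.

\subsection{The complex $K_A$}\label{sec:K}

Let $A$ be $\Sigma_4^q\mathbin{\#}\Sigma_4^q$ punctured once. It is rationally acyclic, and since its fundamental group is infinite dihedral, it has connected coverings of every finite degree. Given a complex $K=K'\cup_\alpha\dt^q$, let $K_A=K'\cup_\alpha A$. A collapsing map $A\to\dt^q$ induces an isomorphism $H^*(K)\cong H^*(K_A)$.

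\begin{prop}\label{prop:K}
There is a finite $4$-connected complex $K=K'\cup_\alpha\dt^q$ of dimension $q$, all of whose cells have even dimension, such that for all $k\in\N$:
\begin{enumerate}[(a)]
\item every $k$-correspondence of $K_A$ satisfies $L(T)>0$.
\item $K_A$ has a $k$-correspondence with $L(T)=\lambda$ if and only if $k\in S'$.
\item if $t\in\Q^\times$, and the operator of a $k$-correspondence of $K_A$ is multiplication by $kt^j$ on $H^{2j}$ for all $j$, then $t=1$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Ma}, there is an integer polynomial $F(y,x)$, where $x$ is a tuple of variables, such that for $y\in\Z$, the equation $F(y,x)=0$ has an integer solution if and only if $1-y\in S'$. Let:
\[
R(y,w,x)=\lambda w^2+(\lambda+1)\bigl(w^2+(y-1)^2\bigr)\bigl((w-1)^2+F(y,x)^2\bigr).
\]
On integers, $R=0$ if $(w,y)=(0,1)$, $R=\lambda$ if $w=1$ and $F(y,x)=0$, and $R>\lambda$ otherwise. We add two further variables, and write $\xi=(\xi_1,\ldots,\xi_s)=(z_1,z_2,y,w,x)$. Let $r=\lambda+2$, and let $H(t)=t+t^2+\cdots+t^r$. Then $H(0)=H(-1)=0$, and $H(t)\geq r$ for all other integers $t$, since $H(t)=(t+t^2)(1+t^2+\cdots+t^{r-2})$.

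\emph{Step 1: the complex $K_0$.} Let $d_1\equiv1\bmod4$ be a prime that is large compared with $r$ and $s$, and let $d_i=d_1+2(i-1)$. Let $K_0=\bigvee_{i=1}^sJ_r(\St^{d_i+1})$, where $J_r$ is the $r$th stage of the James construction. The $i$th summand has cohomology $\Q[v_i]/(v_i^{r+1})$. Its rational homotopy Lie algebra is Abelian, with generators $u_i$ of odd degree $d_i$ and $\eta_i$ of even degree $e_i=(r+1)d_i+r-1$. The Lie algebra of $K_0$ is the free product of these algebras. By size and parity, no bracket of generators has degree $d_i$ or $e_i$. So a self-map $g$ of $K_0$ satisfies $g_*u_i=\xi_iu_i$ and $g_*\eta_i=\xi_i^{r+1}\eta_i$ for some $\xi\in\Z^s$, which we call its \emph{state}. By functoriality of $J_r$, every state occurs.

\emph{Step 2: eigenvectors in $\pi_{q-1}(K_0)$.} Consider words $c_1\cdots c_l$ in the letters $\eta_1$, $\eta_2$ and $u_i$, $i\neq2$, that end in $\eta_1$, and in which each $u_i$ stands between two letters $\eta_2$. The brackets $[c_1,[c_2,\ldots,[c_l,u_2]\ldots]]$ are linearly independent. Indeed, the enveloping algebra is the free product of the algebras $\Lambda(u_i)\otimes\Q[\eta_i]$, and $c_1\cdots c_lu_2$ is the only term in the expansion of the bracket whose last syllable is $u_2$.

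Suppose that the word contains $a$ letters $u_1$, $b_1$ letters $\eta_1$ and $b_2$ letters $\eta_2$, and that its other letters correspond to a monomial $\mathfrak m$ in $(y,w,x)$. A map of state $\xi$ multiplies the bracket by:
\[
z_1^{a+(r+1)b_1}\,z_2^{1+(r+1)b_2}\,\mathfrak m.
\]
We only use odd values of $b_2$, and we say that the bracket has \emph{type} $(\mathfrak m,\delta)$, where $\delta\in\{0,1\}$ is the parity of $a+b_1$. Its eigenvalue is then $0$ if $z_1z_2=0$, and $z_1^\delta\mathfrak m$ if $|z_1z_2|=1$.

The bracket lies in $\pi_{q-1}(K_0)$ when $ad_1+b_1e_1+b_2e_2$ is equal to $q$ minus a constant that depends only on $\mathfrak m$. Choose $b_2$ to be odd and close to $q/(2e_2)$. As $d_1$ and $e_1$ are coprime, there is a solution with $a\geq 0$ bounded independently of $q$. Replacing $(a,b_1)$ by $(a+e_1,b_1-d_1)$ changes $\delta$. Since $b_1$ and $b_2$ tend to infinity with $q$, so does the number of brackets of any given type.

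We also choose two \emph{linked pairs} of brackets of type $(1,0)$ in $\pi_{q-1}(K_0)$. In the first pair, the triples $(a,b_1,b_2)$ differ by $(2e_1,-2d_1,0)$, and in the second, they differ by $(0,-e_2,e_1)$. If $z_1z_2\neq0$, the ratios of the eigenvalues are $z_1^{2(r-1)}$ and $(z_2^{e_1}z_1^{-e_2})^{r+1}$. So the eigenvalues agree in both pairs if and only if $|z_1z_2|\leq1$.

\emph{Step 3: the complex $K$.} Write:
\[
R-3-y-\sum_{i\geq3}H(\xi_i)=R_0-R_1,
\]
where $R_0$ and $R_1$ are polynomials in $(y,w,x)$ with non-negative integer coefficients. After adding $R_1^2$ to both, we may suppose that $R_1$ is non-negative on integers. Let $q$ be large and even. We form $K'$ from $K_0$ by attaching one $q$-cell along the sum of each linked pair, and one $q$-cell along a bracket of type $(\mathfrak m,\delta)$ for each monomial $\mathfrak m$ of $R_\delta$, counted with multiplicity, for $\delta=0,1$. Let $\alpha=\alpha_0+\alpha_1$, where $\alpha_\delta$ has type $(y,\delta)$. All of the brackets used are taken to be distinct. We represent them by Whitehead products of integral classes, multiplied by the order of the torsion subgroup of $\pi_{q-1}(K_0)$, so that the eigenvalue equations hold integrally. The boundary homomorphism identifies $H_q(K)$ with the span $U\subset\pi_{q-1}(K_0)\otimes\Q$ of the attaching classes.

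\emph{Step 4: the correspondences of $K_A$.} A $k$-fold covering of $K_A$ consists of $k$ copies of $K'$ attached to a covering $\widehat A$ of $A$. Given a $k$-correspondence $(p,f)$, compose $f$ with the collapse onto $K$, and make the result cellular. On the copies of $K_0$, we obtain self-maps $g_1,\ldots,g_k$ of $K_0$, and so $k$ states. Each $g_i$ extends to a map $K'\to K$, so it sends the attaching classes of $K'$ into $U$. The linked pairs then show that every state satisfies $|z_1z_2|\leq1$.

Puncture each component of $\widehat A$. The result collapses, relative to $\partial\widehat A$, to a complex of dimension less than $q$, so we may suppose that it is mapped into $K_0$. It is obtained by gluing punctured copies of $\St^q$, $\Sigma_4^q$ and $\St^4\times\St^{q-4}$ along spheres. For each of these pieces, the boundary classes add up to zero in $\pi_{q-1}(K_0)\otimes\Q$. This holds in the second case because once-punctured $\Sigma_4^q$ is rationally acyclic, and in the third because the sum is a Whitehead product with an element of $\pi_4(K_0)=0$. Hence the endomorphism of $H_q(K)=U$ that is dual to $T$ sends $\alpha$ to $\sum_ig_{i*}\alpha$. In particular, this sum lies in $U$, so its coefficients on $\alpha_0$ and $\alpha_1$ are equal. That is:
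\begin{equation}\label{eq:charge}
\text{the values of $y$ in the states with $z_1=-1$ and $z_2\neq0$ add up to zero.}
\end{equation}
Further, $L(T)$ is the sum over the $k$ states of a quantity $\Lambda(\xi)$. If $z_1z_2=0$ then $\Lambda(\xi)=1+\sum_iH(\xi_i)$. If $|z_1z_2|=1$ then:
\[
\Lambda(\xi)=1+\sum_iH(\xi_i)+2+y+R_0+z_1R_1=R+H(z_1)+H(z_2)+(1+z_1)R_1.
\]
So $\Lambda\geq0$, and $\Lambda\leq\lambda$ only in the following cases:
\begin{enumerate}[(i)]
\item $z_1z_2=0$ and $\Lambda=1$.
\item $z_1=z_2=-1$, $y=1$ and $\Lambda=0$.
\item $z_1=z_2=-1$, $1-y\in S'$ and $\Lambda=\lambda$.
\end{enumerate}
Suppose that $L(T)\leq\lambda$. If some state is of kind~(iii), the other $k-1$ are of kind~(ii). Then $L(T)=\lambda$, and $k=1-y\in S'$ by~\eqref{eq:charge}. If no state is of kind~(iii), then by~\eqref{eq:charge}, none is of kind~(ii), and $L(T)=k$. Since $\lambda\in S'$, this proves~(a) and the `only if' part of~(b).

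Conversely, let $k\in S'$. Choose one state of kind~(iii) with $y=1-k$, and $k-1$ states of kind~(ii). The corresponding maps $g_i$ extend to self-maps of $K'$, and $\sum_ig_{i*}\alpha=0$ in $\pi_{q-1}(K_0)$. By Remark~\ref{rem:extend}, they extend over a connected $k$-fold covering $\widehat A$. This gives a correspondence with $L(T)=\lambda$.

Finally, under the hypothesis of~(c), evaluating $T$ on $v_i$ and $v_i^2$ shows that the $k$ values of $\xi_i$ have mean $t^{(d_i+1)/2}$ and variance zero. So all of the states are equal, and have non-zero coordinates. Thus $t=\pm1$. If $t=-1$ then $z_1=-1$, which contradicts~\eqref{eq:charge}.
\end{proof}

\subsection{The manifold $B$}\label{sec:B}

If $E$ is a punctured finite covering of a closed $d$-manifold $B$ and $f\colon E\to B$ is a map, the operator $T=p_!f^*$ is defined in degrees at most $d-2$. We extend it by zero.

\begin{prop}\label{prop:B}
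Let $\nu\in\N$. For all sufficiently large odd $m$, there is an admissible $d$-manifold $B$ with fundamental group $\Z_2*\Z_2$ that has the following properties, where $V=H^2(B)$.
\begin{enumerate}[(a)]
\item $B$ has no odd-dimensional cohomology, $\dim V>\nu$, the product $\Sym^3V\to H^6(B)$ is injective, and every class of degree at least $m$ is a polynomial in $V$. Every connected finite covering of $B$ has second cohomology $p^*V$.
\item Let $E$ be a punctured connected $k$-fold covering of $B$, and let $f\colon E\to B$ be non-zero on $V$. Then $f^*=p^*$ on $V$, and $T=k\id$ in degrees at most $d-2$.
\item Let $E$ be a punctured $k$-fold covering of $B$, not necessarily connected, and let $f\colon E\to B$ be zero on $V$. Then $L(T)>0$, and if $L(T)=\lambda$ then $k\in S'$.
\item For each $k\in S'$, there is a $k$-correspondence $(p,f)$ of $B$ with $L(T)=\lambda$ for which $f$ is zero on $V$ and is not surjective.
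\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a simply-connected manifold $B'$.} Let $K$ be as in Proposition~\ref{prop:K}, let $m>2q$, and let $P$ be the product of $K$ and a large number of copies of $\C P^\infty$. Then $H^*(P)=H^*(K)\otimes\Sym V$, where $V=H^2(P)$. We claim that a general $\mu\in H_d(P)$ satisfies:
\begin{equation}\label{eq:inj}
\text{the map $H^{2i}(P)\to(\Sym^{m-i}V)^*$ defined by $\mu$ is injective for all $i\leq h$.}
\end{equation}
This condition is Zariski open, so it suffices to give an example. Let $\zeta_1,\ldots,\zeta_b$ be a homogeneous basis of $H^*(K)$. Take $\dim V>\nu$ so large that $b\dim\Sym^hV\leq\dim\Sym^{h+1}V$. Choose disjoint sets $\Omega_1,\ldots,\Omega_b$, each consisting of $\dim\Sym^hV$ general points of $V^*$. No non-zero form of degree at most $h$ vanishes on an $\Omega_j$, and the forms of any given degree greater than $h$ take arbitrary values on the union of the $\Omega_j$. So the class defined by $\mu(\zeta_js)=\sum_{\omega\in\Omega_j}s(\omega)$ satisfies~\eqref{eq:inj}.

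A general hypersurface of degree at least $3$ and dimension at least $2$ is non-singular and has no non-trivial projective automorphism~\cite{MM}. We choose $\mu$ satisfying~\eqref{eq:inj} so that this is true of the hypersurface $\mu(v^m)=0$. Lemma~\ref{lem:surgery}, with $G$ trivial, provides a manifold $B'$. By~\eqref{eq:inj} and non-singularity, it is admissible and its cohomology ring is as in~(a). Let $\rho\colon B'\to K$ be the first component of $\kappa$. Since $q<m$, the inclusion of $K$ in $P$ lifts to a map $\iota\colon K\to B'$, and $\rho\iota\simeq\id$. The kernel of $\iota^*$ is the ideal generated by $V$.

\emph{Step 2: the manifold $B$.} Make $\rho$ transverse to the centre of the cell attached by $\alpha$. Its preimage $Z$ is a framed submanifold of codimension $q$, which is Poincar\'e dual to the pull-back of a non-zero class of $H^q(K)$. Multiplication by this class is injective on $V$, so $Z$ is non-empty and $V\to H^2(Z)$ is injective.

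We make $Z$ connected and simply connected by the usual ambient surgery. Let $\Delta\subset B'$ be an arc joining two components of $Z$, or a disc bounded by a loop in $Z$. We embed it so that it meets $Z$ only in its boundary, and leaves $Z$ along the first vector of the framing. The other vectors of the framing extend to normal fields along $\Delta$, because the relevant Stiefel manifold is simply connected. Moreover, the complement of the centre of the cell in $K$ is $2$-connected. So without changing $Z$, we may deform $\rho$ to have the form $(u,v,w)\mapsto(1-|u|^2+|v|^2,w)$ near $\Delta=\{|u|\leq1,\ v=0,\ w=0\}$, in suitable coordinates. Lowering the first component near $\Delta$ performs surgery on $\partial\Delta\subset Z$.

Let $Z\times\dt^q$ be the preimage of a small disc about the centre, let $C$ be the closure of its complement, and set:
\[
B=C\cup(Z\times A).
\]
The collapse $B\to B'$ induces an isomorphism in cohomology. Since $C$ and $Z$ are simply connected, $\pi_1(B)=\pi_1(A)$. A connected $k$-fold covering of $B$ is the union of $Z\times\widehat A$ and $k$ copies of $C$. We have $H^2(\widehat A)=0$ and $H^1(Z)=0$, and $H^2(C)=V$ injects into $H^2(Z)$. So the last assertion of~(a) follows from the Mayer--Vietoris sequence.

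The pair $(B',C)$ is $(q-1)$-connected, and the intersection number with $Z$ identifies $\pi_q(B',C)$ with $\Z$. As $\rho\iota\simeq\id$, we may deform $\iota$ so that it sends the small disc identically to a fibre of $Z\times\dt^q$, and the rest of $K$ into $C$. Thus $\iota$ and $\rho$ induce maps $\iota\colon K_A\to B$ and $\rho\colon B\to K_A$. They are isomorphisms on fundamental groups, and have the same effect on cohomology as before. By general position, $\iota$ misses any given finite set.

\emph{Step 3: maps from coverings of $B$.} Let $E$ be a punctured $k$-fold covering of $B$, and let $f\colon E\to B$. Pulling back $E$ by $\iota$ and composing $f$ with $\rho$, we obtain a $k$-correspondence of $K_A$ with operator $\iota^*T\rho^*$. If $f$ is zero on $V$ then $T$ vanishes on the kernel of $\iota^*$, so $L(T)=L(\iota^*T\rho^*)$. Part~(c) now follows from Proposition~\ref{prop:K}. Conversely, a $k$-correspondence of $K_A$ with operator $T_0$ yields one of $B$ with operator $\rho^*T_0\,\iota^*$, whose map factors through $\iota$. This proves~(d).

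For~(b), write $f^*=p^*\varphi$ on $V$. By Lemma~\ref{lem:linear} and the choice of $\mu$, $\varphi$ is a scalar $t\neq0$. The projection formula gives $T(su)=t^is\,T(u)$ for $s\in\Sym^iV$, in degrees less than $d$. So $T=kt^j$ on $H^{2j}(B)$ if $h<j<m$. If $u\in H^{2j}(B)$ with $j\leq h$, it follows that $s\,(T(u)-kt^ju)=0$ for all $s\in\Sym^{h+1-j}V$, and so $T(u)=kt^ju$ by~\eqref{eq:inj}. Proposition~\ref{prop:K}(c), applied to $\iota^*T\rho^*$, shows that $t=1$.
\end{proof}

\section{Closed manifolds with a prescribed exceptional set}\label{sec:proof}

Let $S\subset\N$ be recursively enumerable. We define a closed manifold $X$ in Section~\ref{sec:X}. We prove that $\E(X)\subset S$ in Section~\ref{sec:nec}, and that $S\subset\E(X)$ in Section~\ref{sec:suff}.

\subsection{The manifold $X$}\label{sec:X}

If $S$ is infinite, choose $N\geq4$ and a positive multiple $\lambda$ of $8$ such that $N$ and $N+\lambda$ both belong to $S$, and let $S'=\{k\in\N\mid N+k\in S\}$. If $S$ is finite, let $N=\max(S\cup\{0\})$, $\lambda=8$ and $S'=\{8\}$. In both cases, set:
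\[
S_0=S\cap\{1,\ldots,N\}\quad\text{and}\quad J=\{1,\ldots,N+1\}\setminus S_0.
\]
For $k\in J$, let $G_k=\Z_k\times\prod_j\mathfrak S_{j+1}$ and $H_k=\prod_j\mathfrak S_j\subset G_k$, where $\mathfrak S_j$ is the symmetric group, and $j$ runs over the elements of $S_0$ greater than $k$. The group $H_k$ acts on the right on $O_k=H_k\backslash G_k$, and fixes the trivial coset $*$.

\begin{lem}\label{lem:groups}
An integer $D\geq1$ belongs to $S_0$ if and only if, for every $k\in J$, the set $O_k\setminus\{*\}$ has an $H_k$-invariant subset of cardinality $D$.
\end{lem}

\begin{proof}
The set $O_k\setminus\{*\}$ has $k-1$ fixed points. Its other orbits have more than $k$ elements, and there is one with $j$ elements for each $j\in S_0$ greater than $k$. So every element of $S_0$ occurs as a cardinality, and $k$ does not. Finally, $O_{N+1}\setminus\{*\}$ has only $N$ elements.
\end{proof}

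\begin{lem}\label{lem:weights}
Suppose that $S$ is infinite. There are even integers $b_1,b_2,b_3$ for which the equation $\sum_jb_j(t_j^2+t_j'^2)=0$, where $t_j,t_j'\in\{0,\ldots,N\}$, has exactly one non-zero solution up to exchanging $t_1$ and $t_1'$, namely:
\begin{equation}\label{eq:pattern}
(t_1,t_1')=(1,0),\quad(t_2,t_2')=(2,2),\quad(t_3,t_3')=(N,N).
\end{equation}
For this solution, $\sum_jb_j(t_j+t_j')=\lambda$.
\end{lem}

\begin{proof}
Let $b_3>4\lambda N^2$ be even, let $b_2=-\lambda/4-\binom N2b_3$, and let $b_1=-8b_2-2N^2b_3$. Setting $q_j=t_j^2+t_j'^2$, the equation becomes $b_2(q_2-8q_1)+b_3(q_3-2N^2q_1)=0$. It implies that $b_3$ divides $\lambda(q_2-8q_1)/4$, whose absolute value is at most $4\lambda N^2$. So it is equivalent to $q_2=8q_1$ and $q_3=2N^2q_1$. This forces $q_1\leq1$, and $q_1=1$ gives~\eqref{eq:pattern}. Lastly, $b_1+4b_2+2Nb_3=\lambda$.
\end{proof}

If $S$ is finite, we set $b_1=b_2=b_3=0$. Let $\beta=|b_1|+|b_2|+|b_3|$. We define $X$ to be the connected sum of the following oriented $d$-manifolds:
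\begin{enumerate}[(I)]
\item for each $k\in J$, the quotient $W_k$ by $H_k$ of a manifold given by Proposition~\ref{prop:rigid} for the group $G_k$, chosen so that $\chi_k=\chi(W_k)>4\beta(N+1)^2$.
\item if $S$ is infinite, for $j=1,2,3$, two copies of a manifold given by Proposition~\ref{prop:rigid} for the trivial group, with Euler characteristic $b_j+2$.
\item the manifold $B$ given by Proposition~\ref{prop:B} for $\lambda$ and $S'$.
\item manifolds given by Proposition~\ref{prop:rigid} for the trivial group, with Euler characteristic $0$ or $4$, in such numbers that:
\begin{equation}\label{eq:euler}
\chi(X)=\sum_{k\in J}\chi_k.
\end{equation}
\item $a$ copies $\Sigma_{(1)},\ldots,\Sigma_{(a)}$ of $\Sigma_2^d$.
\end{enumerate}
Apart from the duplication in~(II), the summands of types~(I), (II) and~(IV) come from distinct terms of a single sequence in Proposition~\ref{prop:rigid}.

The choices are made in the following order. We first fix the set $\mathcal G$, and hence $\nu$. We then choose $m$ and $B$. All of the Euler characteristics are even, a summand of type~(IV) changes $\chi(X)$ by $\pm2$, and one of type~(V) does not change it. So we may choose the sequence to satisfy~\eqref{eq:euler}. Finally, $\pi_1(X)$ is the free product of the $H_k$ and of $a+2$ copies of $\Z_2$. It is thus generated by $a+a_0$ involutions, where $a_0$ does not depend on $a$, and we take $a=a_0+6$.

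We write $X$ as the union of a punctured sphere $X_0$ and the once-punctured summands $W^\circ$. Given a covering $p\colon Y\to X$, a \emph{piece over $W$} is a component of $p^{-1}(W^\circ)$.

\subsection{The correspondences of $X$}\label{sec:nec}

\begin{prop}\label{prop:formulae}
Let $(p,f)$ be an $n$-correspondence of $X$, and let $D$ be the degree of $f$. Then $0\leq D\leq n$, and there are:
\begin{enumerate}[(a)]
\item $H_k$-invariant functions $a_k\colon O_k\to\{0,1,\ldots\}$ with sum $D$, for $k\in J$,
\item integers $t_j,t_j'\in\{0,\ldots,D\}$, for $j=1,2,3$, which are zero if $S$ is finite,
\item a number $\ell\geq0$, which is zero only if $n=D$, and is equal to $\lambda$ only if $n-D\in S'$,
\end{enumerate}
such that:
\begin{align}
L(T)&=\sum_k\chi_k\,a_k(*)+\ell-\sum_jb_j(t_j+t_j'),\label{eq:L}\\
Q(T)&=\sum_k\chi_k\sum_{c\in O_k}a_k(c)(a_k(c)-1)+2D\ell-2\sum_jb_j\bigl(t_j(D-t_j)+t_j'(D-t_j')\bigr).\label{eq:Q}
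\end{align}
\end{prop}

\begin{proof}
We have $H^1(X)=H^{d-1}(X)=0$. In degrees $2,\ldots,d-2$, the cohomology of $X$ is the orthogonal sum of that of the summands of types (I)--(IV), and the cohomology of $Y$ is the orthogonal sum of that of the pieces. So in these degrees, $T$ is a block matrix. Its block from $H^*(W)$ to $H^*(W')$ is the sum of the operators $p_!f_E^*$, where $E$ runs over the pieces over $W'$, and $f_E\colon E\to W$ is $f|_E$ followed by the collapse of $X$ onto $W$.

Fix a summand $W$ of type (I)--(IV), and classes $u\in H^2(W)$ and $u'\in H^{d-2}(W)$ with $\int_Wuu'=1$. Then $D$ is the sum over all pieces $E$ of the numbers $\int f_E^*u\cdot f_E^*u'$, computed after filling in the punctures of $E$. We call this number the \emph{degree} of $f_E$. There are five cases.

\emph{Case 1: $W'$ is of type (V).} There is no block. After passing to finite coverings of $E$ and $W$, the class $u'$ is a polynomial of degree $m-1$ in classes of degree $2$. As the coverings of $E$ have $H^4=0$, the degree of $f_E$ is zero.

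\emph{Case 2: $W=B$, and $W'$ is of type (I), (II) or (IV).} Pass to the universal covering of $E$. Since $\dim H^2(B)>\nu$, Lemma~\ref{lem:linear} shows that $f_E^*$ vanishes on $H^2(B)$. So $f_E$ has degree zero, and the block vanishes in degrees at least $m$.

\emph{Case 3: $W'=B$ and $W\neq B$.} Lift $f_E$ to a map from a connected finite covering of $E$ to the universal covering of $W$. By Propositions~\ref{prop:rigid}(b) and~\ref{prop:B}(a), this lift is not injective on $H^2$. By Lemma~\ref{lem:linear}, it vanishes on $H^2$, and so on all classes of positive even degree. Since $B$ has no odd-dimensional cohomology, the degree and the block are zero.

\emph{Case 4: $W=W'=B$.} By Proposition~\ref{prop:B}(b), a piece with $k$ sheets on which $f_E^*$ is non-zero on $H^2$ has degree $k$ and operator $k\id$. The other pieces have degree zero. By Cases~1 and~2, the pieces of the first kind have $D$ sheets altogether, so $0\leq D\leq n$. The pieces of the second kind form a punctured $(n-D)$-fold covering. Let $\Theta$ be its operator, and let $\ell=L(\Theta)$. Then $\Theta$ vanishes in degrees at least $m$, and~(c) follows from Proposition~\ref{prop:B}(c).

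\emph{Case 5: $W$ and $W'$ are of type (I), (II) or (IV).} Lift $f_E$ to the universal coverings, and apply Proposition~\ref{prop:rigid}(c). Either $f_E^*$ is zero in positive degrees, or $W$ and $W'$ are copies of the same manifold $M/H$ and the lift acts as an element $g$ of the corresponding group $G$. In the latter case, $E$ is a punctured copy of $M/H'$ for some $H'\subset H$, and the degree of $f_E$ is its number of sheets $[H:H']$. The lift is equivariant and $G$ acts faithfully on $H^2(M)$, so $gH'g^{-1}\subset H$. The operator of $E$ on $H^*(W)=H^*(M)^H$ is $\sum_{x\in H'\backslash H}(gx)^*$, and the family of cosets $Hgx$ is $H$-invariant. By Cases~1 and~3, the pieces of this kind with target $W$ have $D$ sheets altogether.

It follows that the diagonal block of a summand of type~(IV) is $D\id$. That of $W_k$ is the restriction of $T_k=\sum_{Hg\in O_k}a_k(Hg)\,g^*$, where $H=H_k$ and $a_k$ is as in~(a). For the $j$th pair of summands of type~(II), the four blocks form the matrix $\left(\begin{smallmatrix}D-t_j&t_j'\\t_j&D-t_j'\end{smallmatrix}\right)$, where $t_j$ and $t_j'$ are as in~(b). Since $G_k$ acts freely, its non-trivial elements have Lefschetz number zero. Averaging over $H_k$, we obtain, on the whole of $H^*(W_k)$:
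\[
L(T_k)=\chi_k\,a_k(*)\quad\text{and}\quad\langle T_k,T_k\rangle=\chi_k\sum_ca_k(c)^2.
\]

Write $T=D\id+T'$. The operator $T'$ is the sum of $\Theta$, which accounts for degree $0$, the blocks of Case~2, the operators $T_k-D\id$, and the matrices $\left(\begin{smallmatrix}-t_j&t_j'\\t_j&-t_j'\end{smallmatrix}\right)$. Distinct blocks are orthogonal for $\langle\cdot,\cdot\rangle$, and a block that vanishes in degrees at least $m$ is orthogonal to itself. Hence:
\begin{align*}
L(T')&=\ell+\sum_k\chi_k(a_k(*)-D)-\sum_jb_j(t_j+t_j'),\\
\langle T',T'\rangle&=\sum_k\chi_k\Bigl(\sum_ca_k(c)^2-2Da_k(*)+D^2\Bigr)+2\sum_jb_j(t_j^2+t_j'^2).
\end{align*}
Now $L(T)=D\chi(X)+L(T')$ and $Q(T)=(D^2-D)\chi(X)+2DL(T')+\langle T',T'\rangle$. Using~\eqref{eq:euler}, we obtain~\eqref{eq:L} and~\eqref{eq:Q}.
\end{proof}

\begin{prop}\label{prop:nec}
$\E(X)\subset S$.
\end{prop}

\begin{proof}
Let $n\in\E(X)$. By Lemma~\ref{lem:sums}, there is an $n$-correspondence for which~\eqref{eq:L} and~\eqref{eq:Q} vanish. Since $\ell\geq0$, we have:
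\[
\sum_k\chi_k\,a_k(*)\leq2\beta D\quad\text{and}\quad\sum_k\chi_k\sum_ca_k(c)(a_k(c)-1)\leq\beta D^2.
\]
For $k=N+1$, the inner sum is at least $D^2/(N+1)-D$. As $\chi_{N+1}>2\beta(N+1)$, it follows that $D\leq2(N+1)$. Both right-hand sides are then smaller than every $\chi_k$. So each $a_k$ is the characteristic function of a subset of $O_k\setminus\{*\}$, and $D\in S_0\cup\{0\}$ by Lemma~\ref{lem:groups}. The two equations reduce to:
\[
\ell=\sum_jb_j(t_j+t_j')\quad\text{and}\quad\sum_jb_j(t_j^2+t_j'^2)=0.
\]
If all of the $t_j$ and $t_j'$ vanish then $\ell=0$, so $n=D\in S_0$. Otherwise $S$ is infinite, and Lemma~\ref{lem:weights} gives $D\geq N$ and $\ell=\lambda$. Then $D=N$ and $n-N\in S'$, so $n\in S$.
\end{proof}

\subsection{Fixed point free $n$-valued maps of $X$}\label{sec:suff}

We start with a construction that will be used in both of the propositions below. Let $D\in S_0$ and $k\in J$, and write $W_k=M/H$. By Lemma~\ref{lem:groups}, there is an $H$-invariant subset $O\subset O_k\setminus\{*\}$ of cardinality $D$. Since $G_k$ acts freely on $M$, the formula $Hx\mapsto\{Hgx\mid Hg\in O\}$ defines a fixed point free $D$-valued map of $W_k$. Let $(p_k,f_k)$ be its correspondence, with domain $Y_k$. Both $p_k$ and $f_k$ are orientation-preserving coverings. They have the same degree on each component of $Y_k$, because $\chi_k\neq0$. Let $\Delta_k\subset W_k$ be the ball used to form the connected sum. After precomposing $f_k$ with a diffeomorphism isotopic to the identity, we may suppose that:
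\begin{equation}\label{eq:ball}
f_k^{-1}(\Delta_k)=p_k^{-1}(\Delta_k),\ \text{and $f_k=p_k$ near this set.}
\end{equation}
By homotopy invariance, all of the classes of $(p_k,f_k)$ still have index zero.

\begin{prop}\label{prop:small}
$S_0\subset\E(X)$.
\end{prop}

\begin{proof}
Let $n\in S_0$, and take $D=n$ above. Let $X_1$ be the closure of the complement of the $W_k^\circ$ in $X$. It is connected, and $\chi(X_1)=|J|$ by~\eqref{eq:euler}. Using~\eqref{eq:ball}, we glue the restrictions of the $(p_k,f_k)$ over the $W_k^\circ$ to $n$ copies of the identity of $X_1$. This gives an $n$-correspondence $(p,f)$ of $X$.

Choose vector fields on $X_1$ and on the $\Delta_k$ that point inwards along the boundary and have non-degenerate zeros, with a single zero in each $\Delta_k$. Extend them in the same way over collars in the $W_k^\circ$. For $i=1,\ldots,n$, compose the $i$th branch of $f$, and of each $f_k$, with the flow at time $i\varepsilon$, where $\varepsilon>0$ is small. Then put $f$ and $f_k$ in general position over the interior of $W_k^\circ$ by the same perturbation. There are no fixed points or double points over the gluing spheres.

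Removing balls does not change fundamental groups, so each class of $(p_k,f_k)$ determines a class of $(p,f)$, compatibly with the points lying over $W_k^\circ$. The $i$th branch of $f_k$ has one fixed point over $\Delta_k$, of index $1$. Its class determines the class of $(p,f)$ that contains all of the fixed points of the $i$th branch over $X_1$. These have total index $\chi(X_1)=|J|$, which is the total index of the points that they replace. The same holds for the double points between any two branches. So the index of each class of $(p,f)$ is a sum of indices of classes of the $(p_k,f_k)$, and is zero. The result follows from Lemma~\ref{lem:wecken}.
\end{proof}

\begin{prop}\label{prop:large}
If $n\in S$ and $n>N$ then $n\in\E(X)$.
\end{prop}

\begin{proof}
Here $S$ is infinite, $N\in S_0$, $n\geq5$ and $n-N\in S'$. Let $x_0\in X_0$ be a basepoint. We use $X_0$, which is simply connected, to regard any path with endpoints in $X_0$ as an element of $\pi_1(X)$.

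\emph{Step 1: a correspondence with $L(T)=Q(T)=0$.} Number the sheets over $X_0$ from $1$ to $n$. We define the pieces, and the map $f$ on them, as follows.
\begin{enumerate}[(I)]
\item Over $W_k$, take the restriction of $(p_k,f_k)$ for $D=N$, together with $n-N$ trivial sheets that are sent to $x_0$.
\item Over the $j$th pair, take trivial coverings, and let $t_j,t_j'$ be as in~\eqref{eq:pattern}. Send $N-t_j$ pieces over the first copy and $t_j$ pieces over the second identically to the first copy. Send $N-t_j'$ further pieces over the second copy and $t_j'$ further pieces over the first identically to the second copy. This uses at most $N+1\leq n$ pieces over each copy. Send the others to $x_0$.
\item Over $B$, take $N$ trivial sheets mapped identically, together with the $(n-N)$-correspondence of Proposition~\ref{prop:B}(d). We deform the latter so that its image lies in $B^\circ$, and so that the balls to be removed are sent to a point of $\partial B^\circ$.
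\item Over each of these summands, take the trivial covering. Map $N$ pieces identically, and send the others to $x_0$.
\item Let $g_i$ be the generator of $\pi_1(\Sigma_{(i)})$. Let $g_1,g_2,g_3$ act on the sheets by three involutions that generate $\mathfrak S_n$, for example the transposition $(1\,2)$ and two reflections whose product is $(1\,2\cdots n)$. Let the other $g_i$ act trivially.
\end{enumerate}
It remains to define $f$ over $X_0$ and over the summands of type~(V). The circle acts on $\Sigma_2^d$ by rotating two trivial coordinates of the fibre. Multiplying the angular coordinate by $N$ gives a self-map of degree $N$, which preserves an invariant ball about a fixed point of the action, as well as its complement. Sheets $1$ and $2$ contain $2(a-3)\geq a$ pieces over the $\Sigma_{(i)}$ with $i>3$. We send one of them onto each $\Sigma_{(i)}^\circ$, $1\leq i\leq a$, by this map. Sheets $3$ and $4$ contain $2(a-3)=a+a_0$ such pieces. To each of the $a+a_0$ involutions $\sigma$ that generate $\pi_1(X)$, we assign one of these pieces, $E_\sigma$. On $E_\sigma$, we let $f$ be the projection onto $\R P^2$ followed by a map $\R P^2\to X$ that represents $\sigma$. We choose this last map to be equal to $x_0$ on a disc whose interior contains the projection of the puncture. All other pieces over the $\Sigma_{(i)}$ with $i>3$ are sent to $x_0$.

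The rest of $Y$ is the connected manifold $C=p^{-1}(X_0\cup\Sigma_{(1)}^\circ\cup\Sigma_{(2)}^\circ\cup\Sigma_{(3)}^\circ)$. Its boundary spheres are mapped into $X_0$. Their classes add up to $N$ times the sum of the boundary classes of $X_0$, which is zero. By Remark~\ref{rem:extend}, $f$ extends over $C$ in such a way that $f(C)\subset X_0$.

In the notation of the proof of Proposition~\ref{prop:formulae}, we have $D=N$ and $\ell=\lambda$, the $a_k$ are characteristic functions that vanish at $*$, and the $t_j,t_j'$ are given by~\eqref{eq:pattern}. By~\eqref{eq:L}, \eqref{eq:Q} and Lemma~\ref{lem:weights}, $L(T)=Q(T)=0$. These data do not depend on the restriction of $f$ to the interiors of the pieces of type~(V).

\emph{Step 2: the classes.} Let $y_1,\ldots,y_n$ be the points of $p^{-1}(x_0)$. Every double point class is of the form $[y_s,y_{s'},\gamma]$, where $\gamma\in\pi_1(X)$. By moving the two points along lifts of $g_1,g_2,g_3$, we may change the ordered pair $(s,s')$ arbitrarily without changing $\gamma$. Suppose that $E_\sigma$ lies in sheet $s$ over $\Sigma_{(i)}$. Moving $(y_s,y_5)$ along the lifts of $g_i$ replaces $\gamma$ by $\sigma\gamma$. Hence there is only one double point class.

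Similarly, every fixed point class is of the form $[y_s,\gamma]$, and we have:
\begin{equation}\label{eq:moves}
\begin{aligned}
{}[y_s,g_i\gamma]&=[y_{s\cdot g_i},\gamma]&&\text{if $i\leq3$,}\\
[y_s,g_i\gamma]&=[y_s,\gamma\sigma]&&\text{if $E_\sigma$ lies in sheet $s$ over $\Sigma_{(i)}$.}
\end{aligned}
\end{equation}

\emph{Step 3: moving the fixed point indices.} Let $\St^{d-2}\times\dt^2\subset\Sigma_{(i)}^\circ$ be the tube formed by the fibres over a small disc in $\R P^2$. Let $\R P^2\subset\Sigma_{(i)}^\circ$ be a section that meets the tube in $\{z\}\times\dt^2$. Join the tube to $x_0$ by a path in $X_0\cup\Sigma_{(i)}^\circ$, so that its $n$ lifts are indexed by the sheets. For each pair $(s,i)$ that occurs in~\eqref{eq:moves}, we may suppose that $f$ is equal to $x_0$ on the $s$th lift. For $i\leq3$, this is because the tree of Remark~\ref{rem:extend} may be chosen to miss the lifts, and for $i>3$, it follows from the definition of $f$ on $E_\sigma$.

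Let $\psi\colon\dt^2\to X$ be equal to $x_0$ near $\partial\dt^2$, and represent the double covering $\St^2\to\R P^2$ of the section, joined to $x_0$ by a path that avoids the tube. This path may lie in any homotopy class, since the fibre has codimension $2$. We arrange that the preimage of the tube under $\psi$ consists of two small discs, each mapped onto $\{z\}\times\dt^2$ by a similarity of large ratio. These similarities have opposite orientations, because the antipodal map of $\St^2$ reverses orientation.

Redefine $f$ on the $s$th lift of the tube by $f(u,v)=\psi(v)$. This creates exactly two fixed points, with opposite indices. A path in $\St^2$ between antipodal points projects to $g_i$, so their classes are $[y_s,\gamma]$ and $[y_s,g_i\gamma]$ for some $\gamma\in\pi_1(X)$. We obtain any given $\gamma$ by the choice of the joining path, and we exchange the two signs by reversing the orientation of $\St^2$. Paths in $Y$, and paths of pairs of points in a fibre of $p$, may be pushed off the lifts of the tube. So the modification does not affect the sets of classes, or the classes of the existing fixed points. It may be repeated using a thinner parallel tube.

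We can therefore transfer any amount of index between $[y_s,\gamma]$ and $[y_s,g_i\gamma]$. By~\eqref{eq:moves}, any two fixed point classes are joined by a sequence of such transfers, since $g_1,g_2,g_3$ act transitively on the sheets and the involutions $\sigma$ generate $\pi_1(X)$. The total index is $L(T)=0$, so after finitely many modifications, every fixed point class has index zero. The unique double point class has index $Q(T)/2=0$. By Lemma~\ref{lem:wecken}, $n\in\E(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Closed smooth manifolds are triangulable, so (b) implies~(a). By Proposition~\ref{prop:re}, (a) implies~(c). If $S$ is recursively enumerable, Propositions~\ref{prop:nec}, \ref{prop:small} and~\ref{prop:large} show that the manifold $X$ of Section~\ref{sec:X} satisfies $\E(X)=S$, so (c) implies~(b).
\end{proof}

\end{document}
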